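\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\Vn}{V^{\natural}}
\newcommand{\vac}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Modular Forms Arising From Vertex Operator Algebras]{Modular Forms Arising From Rational Vertex Operator Algebras and the Monster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any strongly rational vertex operator algebra, we determine which vector-valued modular forms are its one-point functions, in all weights above an explicit bound. We do the same for the Monster-equivariant one-point functions of the moonshine module. We also disprove the conjecture of Dong and Mason that the twisted traces of a vector are cusp forms whenever its ordinary trace is one. The invariant primary vector with trace $\Delta$ has a cuspidal twisted trace for exactly three of the $194$ conjugacy classes.
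\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The one-point function of a vector $v$ in a vertex operator algebra $V$ of central charge $c$, on a module $W$, is the graded trace
\[
Z_W(v)=\tr_W o(v)q^{L(0)-c/24},\qquad q=e^{2\pi i\tau},
\]
where $o(v)$ is the zero mode of $v$. Assume that $V$ is strongly rational, namely simple, self-dual, rational, $C_2$-cofinite and of CFT type. Let $W^1=V,W^2,\dots,W^r$ be its irreducible modules, with lowest weights $h_1,\dots,h_r$. Zhu \cite{Z} found a second grading $V=\bigoplus_k V_{[k]}$ such that for $v\in V_{[k]}$ the column $Z(v)=(Z_{W^j}(v))_j$ is a modular form of weight $k$ for a representation $\rho$ of $SL(2,\Z)$.

The converse problem, to decide which modular forms occur, was taken up by Dong and Mason \cite{DM}. They solved it for the moonshine module $\Vn$, and Hurley \cite{H} solved it for holomorphic $V$ with $c\le 24$ and $V_1\neq0$. Formulas for the traces are available for free bosons, lattices and their $\Z_2$-orbifolds \cite{DMN,MM,A}. The analogous problem for intertwining operators has been studied for minimal models and for affine $\mathfrak{sl}_2$, with complete answers for representations of small dimension \cite{KM,KSW}. To our knowledge, no answer has been given for general $V$, or even for holomorphic $V$ of arbitrary central charge.

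Put $\cI_k=Z(V_{[k]})$. Let $\cH_k$ be the space of holomorphic maps $F=(f_j):\mathbb H\to\C^r$ such that
\begin{equation}\label{1.1}
F|_kA=\rho(A)F\quad(A\in SL(2,\Z)),\qquad f_j\in q^{h_j-c/24}\C[[q]].
\end{equation}
We write $a_n(F)$ for the coefficient of $q^{n-c/24}$ in $f_1$. Clearly $\cI_k\subset\cH_k$, and $a_1$ vanishes on $\cI_k$ when $V_1=0$. Our first result says that in large weight there is no other restriction.

\begin{theorem}\label{t1}
Let $V\neq\C\vac$ be a strongly rational vertex operator algebra, and let $k_0$ be the number defined in \eqref{4.2}. For all $k\ge k_0$,
\begin{equation}\label{1.2}
\cI_k=\begin{cases}\cH_k&\text{if }V_1\neq0,\\
\{F\in\cH_k\mid a_1(F)=0\}&\text{if }V_1=0.\end{cases}
\end{equation}
If $V$ is holomorphic, one can take $k_0=\frac34c+6$.
\end{theorem}

\noindent The theorem leaves finitely many weights undetermined, and \eqref{1.2} can fail there. For $V=\Vn\otimes\Vn$ and $k=0$ its two sides have dimensions $1$ and $2$.

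The method is that of Dai and Song \cite[\S4]{DS}, who proved that the vertex algebra of meromorphic chiral de Rham sections invariant under a congruence subgroup is simple. They descend to level one by taking a norm, and realize the Serre derivative by vertex operations. They then use the fact that a nonzero ideal of modular forms stable under this derivative contains a power of $\Delta$. We apply these steps to the annihilator of the cokernel of the trace map, with a determinant in place of the norm. One new difficulty is that $\bigoplus_k\cI_k$ is not a module over the ring of modular forms when $V_1=0$.

The proof uses rationality only through modular invariance, so it applies to the fixed points of the Monster $\M$ in $\Vn$. For $g\in\M$, decompose the $g$-twisted module under the projective action of the centralizer of $g$ as $\Vn(g)=\bigoplus_\lambda\lambda\otimes W^{g,\lambda}$.

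\begin{theorem}\label{t2}
Let $V=(\Vn)^{\M}$, and let $W^1=V,W^2,\dots,W^r$ be the modules $W^{g,\lambda}$, where $g$ runs through representatives of the conjugacy classes. Then $\cI_k=\{F\in\cH_k\mid a_1(F)=0\}$ for all but finitely many $k$.
\end{theorem}

This describes, for all $g$ at once, the higher weight McKay--Thompson series
\[
Z(v,g)=\tr_{\Vn}o(v)\,g\,q^{L(0)-1}=\sum_\lambda \tr_\lambda(g)\,Z_{W^{1,\lambda}}(v)
\]
of invariant vectors of large weight. Conjecture (B) of \cite[\S1]{DM} asserts that if $Z(v,1)$ is a cusp form, then so is $Z(v,g)$ for every $g\in\M$. Dong and Mason draw particular attention to the invariant primary vectors. The first of these after the vacuum is the unique one $v_{12}\in\Vn_{12}$ with $Z(v_{12},1)=\Delta$. By a separate arithmetic argument we settle the conjecture for each conjugacy class.

\begin{theorem}\label{t3}
Let $g\in\M$.
\begin{enumerate}
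\item If $g$ is not in $1A$, $4D$ or $8F$, then $Z(v_{12},g)$ is not a cusp form.
\item If $g$ is in $1A$, $4D$ or $8F$, then $Z(v,g)$ is a cusp form for every $\M$-invariant $v\in\Vn_{[k]}$ such that $Z(v,1)$ is a cusp form.
\item If $g$ is in $4D$ or $8F$, there are $k$ and a $g$-invariant $v\in\Vn_{[k]}$ such that $Z(v,1)=0$ and $Z(v,g)$ is not a cusp form.
\end{enumerate}
\end{theorem}

\noindent Thus Conjecture (B) fails for every $g\neq1$, and its restriction to invariant vectors holds for exactly three classes.

Section \ref{s2} recalls Zhu's recursion and the modularity of twisted traces. In Section \ref{s3}, we show that after adding at most one form in each weight, the one-point functions are stable under multiplication by modular forms and under the Serre derivative. In Section \ref{s4}, we prove Theorems \ref{t1} and \ref{t2}. In Section \ref{s5}, we compare $v_{12}$ with Virasoro singular vectors modulo $193$ and $233$, and prove Theorem \ref{t3}.

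\section{One-Point Functions}\label{s2}

In this section we fix notation and state the results that we quote. Throughout Sections \ref{s2}--\ref{s4}, $V\neq\C\vac$ is a simple self-dual vertex operator algebra of CFT type.

\subsection{Zhu's recursion}

For even $n\geq2$, let
\[
E_n=1+e_nq+\cdots,\qquad e_n=-\frac{2n}{B_n},\qquad G_n=-\frac{B_n}{n!}E_n
\]
be the Eisenstein series. The signs of the $e_n$ alternate. Let $M=\bigoplus_kM_k=\C[E_4,E_6]$. The Serre derivative in weight $k$ is $\vartheta=q\frac{d}{dq}-\frac{k}{12}E_2$.

We write $a[n]$ and $L[n]$ for the modes of Zhu's second vertex operator algebra structure, whose conformal vector is $\tilde\omega=\omega-\frac{c}{24}\vac$. The space $V_{[k]}$ is the $k$-eigenspace of
\begin{equation}\label{2.1}
L[0]=L(0)+\sum_{n\ge1}\frac{(-1)^{n-1}}{n(n+1)}L(n).
\end{equation}
On every ordinary module we have $o(L[-1]v)=0$, and the following identities hold \cite{Z,DLM}:
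\begin{align}
Z(a[-1]v)&=\tr o(a)o(v)q^{L(0)-c/24}+\sum_{l\ge1}G_{2l}Z(a[2l-1]v),\label{2.2}\\
Z(L[-2]v)&=\vartheta Z(v)+\sum_{l\ge2}G_{2l}Z(L[2l-2]v)\qquad(v\in V_{[k]}).\label{2.3}
\end{align}
Replace $v$ by $L[-1]^{n-2}v$ in \eqref{2.2}, where $n\ge4$ is even, and use $[a[m],L[-1]]=m\,a[m-1]$. We obtain
\begin{equation}\label{2.4}
Z(a[-1]L[-1]^{n-2}v)=\sum_{j\ge0}\frac{(n+2j-1)!}{(2j+1)!}\,G_{n+2j}\,Z(a[2j+1]v).
\end{equation}

\subsection{Modular families}

Let $W^1=V,W^2,\dots,W^r$ be pairwise non-isomorphic irreducible ordinary $V$-modules, with lowest weights $h_j$. Their lowest weight spaces are non-isomorphic simple modules over Zhu's algebra, so their characters are linearly independent. Hence we can choose $v_i\in V_{[k_i]}$, $1\le i\le r$, with
\begin{equation}\label{2.5}
\det\Big(\tr_{W^j_{h_j}}o(v_i)\Big)_{i,j}\neq0.
\end{equation}

We call $W^1,\dots,W^r$ a \emph{modular family} if their one-point functions converge on $\mathbb H$, and there are matrices $\rho(A)$, $A\in SL(2,\Z)$, such that $Z(v)|_kA=\rho(A)Z(v)$ for all $k$ and all $v\in V_{[k]}$. By \eqref{2.5} these matrices are unique. Therefore $\rho$ is a representation, and it sends $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ to $\mathrm{diag}(e^{2\pi i(h_j-c/24)})$.

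For a modular family, define $\cI_k$, $\cH_k$ and $a_n$ as in Section \ref{s1}, and put
\[
\cI=\bigoplus_k\cI_k,\qquad\cH=\bigoplus_{k\in\Z}\cH_k,\qquad\chi=Z(\vac).
\]
Then $\cH$ is a graded $M$-module stable under $\vartheta$. By \cite{Z,DLM}, the irreducible modules of a strongly rational vertex operator algebra form a modular family.

\subsection{Twisted traces}\label{s23}

For $g\in\M$ there is a unique irreducible $g$-twisted module $\Vn(g)$ \cite{DLM}. It carries a projective action $\phi$ of the centralizer of $g$, with $\phi(g')o(v)\phi(g')^{-1}=o(g'v)$. For commuting $g,g'$ and $v\in\Vn_{[k]}$ fixed by both, put
\[
Z(v;g,g')=\tr_{\Vn(g)}o(v)\phi(g')q^{L(0)-1}.
\]
Thus $Z(v,g)=Z(v;1,g)$. These functions are holomorphic on $\mathbb H$, and for $A=\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)\in SL(2,\Z)$,
\begin{equation}\label{2.6}
Z(v;g,g')|_kA=\sigma\,Z(v;g^\alpha g'^{\gamma},g^\beta g'^{\delta}),
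\end{equation}
where the constant $\sigma\neq0$ does not depend on $v$ or $k$. This is proved in \cite{DLM} when $\langle g,g'\rangle$ is cyclic, which is the only case used in Section \ref{s5}. The general case follows from \cite{DLM} and \cite{CM}; see also \cite{DRX}.

The spaces $W^{g,\lambda}$ in Theorem \ref{t2} are pairwise non-isomorphic irreducible $(\Vn)^{\M}$-modules \cite{MT,DRX}. For invariant $v$ we have $Z(v;g,g')=\sum_\lambda\tr_\lambda(g')Z_{W^{g,\lambda}}(v)$, and simultaneous conjugation of $g,g'$ changes this function only by a constant factor. The projective characters $\tr_\lambda$ are linearly independent. So \eqref{2.6} shows that the $W^{g,\lambda}$ form a modular family.

\section{Vertex Operations on One-Point Functions}\label{s3}

In this section we fix a modular family, and study the graded subspace
\[
\cJ=\cI+\sum_{m\ge4,\ m\text{ even}}\C E_m\chi\ \subset\ \cH.
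\]
The first lemma adapts the proof of \cite[Proposition 2]{DM}, which treats descendants of a primary vector of positive weight. The terms $E_m\chi$ account for the vacuum.

\begin{lemma}\label{l31}
We have $E_n\cI\subset\cJ$ for all even $n\ge4$, and $\vartheta\cI\subset\cJ$.
\end{lemma}

\noindent{\it Proof:} We show that $E_nZ(v)\in\cJ$ for $v\in V_{[k]}$ and all such $n$, by induction on $k$. For $k=0$ this is the definition of $\cJ$. For $k>0$ take $a=\tilde\omega$ in \eqref{2.4}, so that $a[2j+1]=L[2j]$. The left side lies in $\cI$, and the terms with $j\ge1$ lie in $\cJ$ by induction. The remaining term is $(n-1)!\,k\,G_nZ(v)$, which proves the first claim. The second follows from the first and \eqref{2.3}.\qed

\begin{prop}\label{p32}
The space $\cJ$ is an $M$-submodule of $\cH$ stable under $\vartheta$. If $V_1\neq0$, then $\cI=\cJ$. If $V_1=0$, then $\cI_k=\{F\in\cJ_k\mid a_1(F)=0\}$ for every $k$.
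\end{prop}

\noindent{\it Proof:} Suppose that $V_1\ne0$. The invariant bilinear form is symmetric and nondegenerate on $V_1$, so there is $a\in V_1$ with $a[1]a=\vac$. Taking $v=a$ in \eqref{2.4} gives $E_n\chi\in\cI$ for all even $n\ge4$. Hence $\cI=\cJ$, and Lemma \ref{l31} gives the rest.

Now suppose that $V_1=0$. For $F\in\cI_k$ we have
\[
a_1(F)=0,\qquad a_1(E_nF)=e_na_0(F).
\]
In particular $a_1(E_m\chi)=e_m\neq0$, which proves the description of $\cI_k$. Combining this description with Lemma \ref{l31}, we find for even $k$, even $n\geq 4$ and $F\in\cI_k$ that
\begin{equation}\label{3.1}
E_nF-\frac{e_n}{e_{n+k}}\,a_0(F)\,E_{n+k}\chi\in\cI_{n+k}.
\end{equation}

Call an even number $k\geq0$ \emph{good} if $a_0(\cI_k)\neq0$. Clearly $0$ is good. Since $\omega\neq0$ and the invariant form is nondegenerate, there is $u\in V_2$ with $L(2)u=\vac$. By \eqref{2.1} the vector $u-\frac1{12}\vac$ lies in $V_{[2]}$. Its zero mode acts on $\vac$ by $-\frac1{12}$, so $2$ is good. For $k=2$, the value of $a_0$ on \eqref{3.1} is $(1-e_n/e_{n+2})a_0(F)$, and $e_n/e_{n+2}<0$. Therefore every even $k\neq4$ is good.

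If $k$ is good, then \eqref{3.1} shows that $E_{n+k}\chi\in\cI+E_n\cI$. Lemma \ref{l31} now gives
\begin{equation}\label{3.2}
E_{n'}E_{n+k}\chi\in\cJ\qquad\text{whenever $k$ is good and }E_{n'}E_n=E_{n+n'}.
\end{equation}
Recall that $E_4^2=E_8$, $E_4E_6=E_{10}$ and $E_6E_8=E_{14}$. Taking $n=4$ in \eqref{3.2}, we see that $E_4E_m\chi$ and $E_6E_m\chi$ lie in $\cJ$ for all even $m\ge4$ other than $8$. For $m=8$, the first product is the case $(n',n,k)=(4,6,2)$, and the second is $E_{14}\chi$. Hence $\cJ$ is stable under $E_4$ and $E_6$. Finally $\vartheta(E_m\chi)=(\vartheta E_m)\chi+E_m\vartheta\chi\in\cJ$, so $\cJ$ is stable under $\vartheta$.\qed

\section{The Space of One-Point Functions}\label{s4}

In this section we prove that $\cJ_k=\cH_k$ for large $k$. We first treat ideals of $M$, and then reduce the vector-valued problem to that case.

\subsection{Ideals stable under the Serre derivative}

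The algorithm of \cite[\S4.1]{DS} produces a power of $\Delta$ in any nonzero graded $\vartheta$-stable ideal of $M$. So such an ideal has finite codimension as soon as it contains a form that does not vanish at the cusp. We need a version with bounds, which we prove directly.

\begin{lemma}\label{l41}
Let $\mathfrak a\subset M$ be a graded ideal stable under $\vartheta$, and let $f\in\mathfrak a\cap M_w$ with $f(\infty)\neq0$. There are $w'<\frac32w+16$ and a nonzero $\tilde f\in\mathfrak a\cap M_{w'}$ having no common zero with $f$ on $\mathbb H$. Moreover $M_k\subset fM+\tilde fM$ for all $k>w+w'-10$.
\end{lemma}

\noindent{\it Proof:} If $w=0$ take $\tilde f=f$. Otherwise let $w'$ be the multiple of $12$ in $[\frac32w+4,\frac32w+16)$. Let $\tau\in\mathbb H$ be a zero of $f$ of order $m$. Then $m\le w/4$ by the valence formula, and $(\vartheta^mf)(\tau)\neq0$.

There is a form of weight $w'-w-2m\ge4$ that does not vanish at $\tau$. Indeed, if $\tau$ is equivalent to $e^{2\pi i/3}$, then $(\vartheta^mf)(\tau)\neq0$ forces $6\mid w+2m$, and we take a power of $E_6$. If $\tau$ is equivalent to $i$, then $4\mid w+2m$, and we take a power of $E_4$. At any other point every monomial in $E_4,E_6$ of this weight will do.

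Multiplying by $\vartheta^mf$, we get an element of $\mathfrak a\cap M_{w'}$ that does not vanish at $\tau$. The zeros of $f$ form finitely many orbits, so a generic $\tilde f\in\mathfrak a\cap M_{w'}$ vanishes at none of them.

A common factor of $f$ and $\tilde f$ has no zero on $\mathbb H\cup\{\infty\}$, so it is constant. Thus $M/(f,\tilde f)$ is finite-dimensional, with Hilbert series
\[
\frac{(1-t^w)(1-t^{w'})}{(1-t^4)(1-t^6)}.
\]
This is a polynomial of degree $w+w'-10$.\qed

\subsection{Reduction to level one}

Choose $v_i\in V_{[k_i]}$ as in \eqref{2.5}, and define
\begin{align}
w&=\sum_{i=1}^rk_i-12\sum_{j=1}^r\Big(h_j-\frac c{24}\Big),\label{4.1}\\
k_0&=\max_i k_i+\frac32w+6.\label{4.2}
\end{align}
The division of a determinant by a power of $\eta$ in the next proof is a standard device for vector-valued modular forms; see for instance \cite{MaM}.

\begin{theorem}\label{t42}
For any modular family, \eqref{1.2} holds for all $k\ge k_0$.
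\end{theorem}

\noindent{\it Proof:} By Proposition \ref{p32}, it suffices to show that $\cH_k\subset\cJ$ for $k\ge k_0$. Consider the graded ideal
\[
\mathfrak a=\{f\in M\mid f\cH\subset\cJ\}.
\]
Both $\cH$ and $\cJ$ are stable under $\vartheta$, and $(\vartheta f)F=\vartheta(fF)-f\vartheta F$. Hence $\mathfrak a$ is stable under $\vartheta$.

Put $m=12\sum_j(h_j-c/24)$. The abelianization of $SL(2,\Z)$ is cyclic of order $12$, generated by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. It follows that $m\in\Z$ and that $\det\rho$ is the character of $\eta^{2m}$. By \eqref{1.1}, the determinant of any $r$ homogeneous elements of $\cH$ therefore lies in $\eta^{2m}M$. Let $F_i=Z(v_i)$ and
\[
f=\eta^{-2m}\det(F_1,\dots,F_r)\in M_w.
\]
Then $f(\infty)\neq0$ by \eqref{2.5}. For any $k$ and $F\in\cH_k$, Cramer's rule gives
\begin{equation}\label{4.3}
fF=\sum_ib_iF_i,\qquad b_i\in M_{k+w-k_i}.
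\end{equation}
Since $\cJ$ is an $M$-module, this shows that $f\in\mathfrak a$. Let $\tilde f\in\mathfrak a$ and $w'$ be given by Lemma \ref{l41}.

Now let $k\ge k_0$. Then $k+w-k_i>w+w'-10$, so we can write $b_i=fc_i+\tilde fd_i$ with homogeneous $c_i,d_i\in M$. Put $\tilde F=f^{-1}\sum_id_iF_i$. By \eqref{4.3},
\[
F=\sum_ic_iF_i+\tilde f\tilde F.
\]
Both $f\tilde F$ and $\tilde f\tilde F$ are holomorphic on $\mathbb H$, and $f,\tilde f$ have no common zero there. Hence $\tilde F$ is holomorphic. It has an expansion of the shape \eqref{1.1} because $f(\infty)\neq0$, so $\tilde F\in\cH_{k-w'}$. As $\tilde f\in\mathfrak a$, we conclude that $F\in\cJ$.\qed

\medskip
\noindent{\it Proof of Theorem \ref{t1}:} Apply Theorem \ref{t42} to the family of all irreducible modules. If $V$ is holomorphic, then $r=1$ and we may take $v_1=\vac$. This gives $w=c/2$ and $k_0=\frac34c+6$.\qed

\medskip
\noindent{\it Proof of Theorem \ref{t2}:} The vertex operator algebra $(\Vn)^{\M}$ is simple, self-dual and of CFT type, and its weight one space is zero. Apply Theorem \ref{t42} to the modular family of Section \ref{s23}.\qed

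\section{Cusp Forms and the Monster}\label{s5}

In this section we prove Theorem \ref{t3}. At $c=24$, the primes dividing the Virasoro vacuum determinants in low weight all divide $|\M|$; see \cite{Mat,T}. In weight $12$ new primes appear. We use two of them to compute the polar and constant terms of $Z(v_{12},g)$ modulo these primes.

\subsection{A congruence in weight twelve}

We use the Virasoro minimal models of types $(3,7)$ and $(4,5)$. For each we list a prime $\ell$, the central charge $c_\ell$ and the set $X_\ell$ of lowest weights.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
\ell&c_\ell&X_\ell\\\hline
193&-\frac{25}{7}&0,\ -\frac5{28},\ -\frac17,\ \frac3{28},\ \frac47,\ \frac54\\
233&\frac7{10}&0,\ \frac1{10},\ \frac35,\ \frac32,\ \frac7{16},\ \frac3{80}
\end{array}
\]
Fix one of the two rows. Let $R=\Z_{(\ell)}$ and $P_\ell(x)=\prod_{y\in X_\ell}(x-y)\in R[x]$. Note that $c_\ell\equiv24\pmod{\ell R}$ and $\ell\nmid|\M|$.

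The weight $12$ space of the universal Virasoro vacuum module has a basis of $21$ monomials
\begin{equation}\label{5.1}
L(-n_1)\cdots L(-n_t)\vac,\qquad n_1\ge\dots\ge n_t\ge2,\quad \sum n_i=12.
\end{equation}
At central charge $c_\ell$ it contains a singular vector $s$, which acts as zero on the irreducible modules with lowest weight in $X_\ell$ \cite{W}. We scale $s$ so that its coefficients in the basis \eqref{5.1} lie in $R$ and are not all divisible by $\ell$.

\begin{lemma}\label{l51}
There is a unit $\epsilon\in R$ such that, at central charge $c_\ell$, the operator $o(s)$ acts on a primary vector of weight $x$ by $\epsilon P_\ell(x)$.
\end{lemma}

\noindent{\it Proof:} The eigenvalue is a polynomial in $R[x]$. It has degree at most $6$, because $t\le6$ in \eqref{5.1}, and it vanishes on $X_\ell$. So it equals $\epsilon P_\ell(x)$ for some $\epsilon\in R$.

Suppose that $\ell\mid\epsilon$. Write $Y(s,z)=\sum_ns_nz^{-n-12}$, so that $[L(m),s_n]=(11m-n)s_{m+n}$. Let $\vac_x$ be the generator of the Verma module over $R[x]$, and put $y=s_{-12}\vac_x$. By the commutation relation, the pairing of $y$ with each monomial of level $12$ is an integer multiple of $\epsilon P_\ell(x)$. It therefore vanishes modulo $\ell$.

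The leading coefficient in $x$ of the Gram determinant at level $12$ is a product of factors $(2j)^mm!$ with $j,m\le12$. So this determinant is nonzero in $\mathbb F_\ell[x]$, and $y\equiv0\pmod\ell$. Setting $x=0$ and passing to the vacuum module sends $y$ to $s$. This contradicts the choice of $s$.\qed

\medskip
We now recall three facts.
\begin{enumerate}
\item[(a)] $\Vn$ has an $\M$-stable form $\Vn_R$ over $R$ that contains $\vac$ and $\omega$, is closed under all products, and is self-dual for the invariant bilinear form. It is obtained by localizing the integral form of \cite{C}.
\item[(b)] The space $(\Vn_{12})^{\M}$ has dimension $22$, and is spanned by the monomials \eqref{5.1} and $v_{12}$ \cite{HL,DM}.
\item[(c)] The Gram determinant of \eqref{5.1}, as a polynomial in $c$, vanishes only at the numbers $1-6(p-p')^2/pp'$, where $p>p'\ge2$ are coprime and $(p-1)(p'-1)\le12$. The zero is simple when $(p-1)(p'-1)=12$ \cite{GK}. The leading coefficient is a product of factors $((j^3-j)/12)^mm!$ with $2\le j\le12$ and $m\le6$.
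\end{enumerate}
Let $\tilde s\in\Vn_R$ be the combination of the monomials \eqref{5.1} with the same coefficients as $s$. Let $U=(\Vn_{R,12})^{\M}$.

\begin{lemma}\label{l52}
Some nonzero multiple $v$ of $v_{12}$ lies in $\tilde s+\ell U$.
\end{lemma}

\noindent{\it Proof:} Averaging over $\M$ is an orthogonal projection defined over $R$. Hence $U$ is self-dual, and it has rank $22$ by (b). Let $D\subset U$ be the $R$-span of \eqref{5.1}. The differences between $24$ and the ten zeros in (c) are
\[
24,\ \ \tfrac{142}5,\ \ \tfrac{236}7,\ \ \tfrac{47}2,\ \ \tfrac{118}3,\ \ \tfrac{123}5,\ \ \tfrac{496}{11},\ \ \tfrac{662}{13},\ \ \tfrac{193}7,\ \ \tfrac{233}{10},
\]
and the last three zeros are simple. So $\ell$ divides the Gram determinant of $D$ exactly once. In particular $U/D$ is torsion free, and the image $\bar D$ of $D$ in $U/\ell U$ has dimension $21$.

The orthogonal complement of $\bar D$ is thus a line. It contains the image of a primitive multiple of $v_{12}$, since $v_{12}$ is primary. It also contains the nonzero image of $\tilde s$, since $s$ is singular and $c_\ell\equiv24$. Rescaling by a unit gives $v$.\qed

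\medskip
Let $T_g=Z(\vac,g)$ be the McKay--Thompson series. It is invariant under $\Gamma_0(N)$ for a level $N=N(g)$ that is a multiple of the order of $g$ and has the same prime factors \cite{CN,B}.

\begin{prop}\label{p53}
Let $g\in\M$ and $A=\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)\in SL(2,\Z)$, and assume that all weights of $\Vn(g^\gamma)$ are positive. Let $x\in R$ with $x\le1$, and let $t$ be the coefficient of $q^{x-1}$ in $T_g|_0A$. If $tP_\ell(x)$ is a unit at the primes above $\ell$, then the coefficient of $q^{x-1}$ in $Z(v_{12},g)|_{12}A$ is nonzero.
\end{prop}

\noindent{\it Proof:} Consider the operator
\[
\pi=\prod_{j=0}^{11}\frac{L[0]-j}{12-j}.
\]
It maps $\Vn_{12}$ to $\Vn_{[12]}$, fixes primary vectors of weight $12$, and commutes with $\M$. By \eqref{2.1} it maps $U$ into $\Vn_R$. So Lemma \ref{l52} gives $v=\pi\tilde s+\ell u$, with $u\in\Vn_R\cap\Vn_{[12]}$ invariant under $\M$.

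The series $Z(u,g)$ has coefficients in $R$. By \eqref{2.6} it is a modular form of weight $12$ on $\Gamma(N)$, meromorphic at the cusps. Here the constants $\sigma$ equal $1$ on $\Gamma(N)$ because they do so for $T_g$. Since $\ell\nmid N$, the $q$-expansion principle \cite[\S1.6]{K} shows that $Z(u,g)|_{12}A$ has $\ell$-integral algebraic coefficients. Hence
\begin{equation}\label{5.2}
Z(v,g)|_{12}A\equiv Z(\pi\tilde s,g)|_{12}A\pmod\ell.
\end{equation}

Every vector of weight $x\le1$ in $\Vn(g^\gamma)$ is primary, so $o(\pi\tilde s)$ acts on this weight space by a scalar. That scalar is the value at $c=24$ of a polynomial in $R[c,x]$. At $c=c_\ell$ we have $\pi s=s$, so by Lemma \ref{l51} the scalar is congruent to $\epsilon P_\ell(x)$. By \eqref{2.6}, the coefficient of $q^{x-1}$ on the right side of \eqref{5.2} is congruent to $\epsilon tP_\ell(x)$, which is a unit.\qed

\subsection{Cusps of the McKay--Thompson series}

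We use the following description, conjectured in \cite{CN} and proved in \cite{B}. An element $g$ of order $n$ has a symbol $n|h+e_1,e_2,\dots$, where the $e_i>1$ are exact divisors of $n/h$. Its level is $N(g)=nh\le416$. The symbol denotes the group of transformations
\begin{equation}\label{5.3}
\begin{pmatrix}\alpha e&\beta/h\\ \gamma n&\delta e\end{pmatrix},\qquad \alpha,\beta,\gamma,\delta\in\Z,\quad \alpha\delta e-\beta\gamma\frac{n}{he}=1,\quad e\in\{1,e_1,e_2,\dots\}.
\end{equation}
These transformations multiply $T_g$ by roots of unity, and $T_g$ is a Hauptmodul for the subgroup that fixes it. So the poles of $T_g$ are the images of $\infty$ under \eqref{5.3}, and the leading coefficient at each of them is a root of unity.

The symbols with no $e_i$ are \cite[Table 2]{CN}
\begin{gather}
n|1\quad(n=1,\dots,10,12,13,16,18),\qquad 4|2,\quad 8|2,\quad 8|4,\label{5.4}\\
3|3,\quad 6|3,\quad 12|6,\quad 24|12.\label{5.5}
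\end{gather}
The symbols $4|2$, $8|2$ and $8|4$ belong to the classes $4D$, $8D$ and $8F$, and \cite[Table 3]{CN}
\begin{equation}\label{5.6}
T_{4D}=\frac{\eta(2\tau)^{12}}{\eta(4\tau)^{12}},\qquad
T_{8D}=\frac{\eta(2\tau)^{4}}{\eta(8\tau)^{4}},\qquad
T_{8F}=\frac{\eta(4\tau)^{6}}{\eta(8\tau)^{6}}.
\end{equation}

\begin{lemma}\label{l54}
For $g\neq1$, the only possible weight of $\Vn(g)$ below $1$ is $1-1/N(g)$. In particular all weights of $\Vn(g)$ are positive.
\end{lemma}

\noindent{\it Proof:} By \eqref{2.6}, the character of $\Vn(g)$ is proportional to $T_g(-1/\tau)$. If there is a weight below $1$, then some matrix \eqref{5.3} sends $\infty$ to $0$. This matrix has $\alpha=0$, and hence $\beta\gamma=-1$ and $e=n/h$. It follows that $T_g(-1/\tau)$ is proportional to $T_g(\tau/N\mp\delta/h)$, whose only negative power of $q$ is $q^{-1/N}$.\qed

\begin{lemma}\label{l55}
Suppose that $g$ is not in $1A$, $4D$ or $8F$. Then there are $A=\left(\begin{smallmatrix}*&*\\\gamma&*\end{smallmatrix}\right)\in SL(2,\Z)$ with $g^\gamma\neq1$, and
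\[
x\in\{1\}\cup\{1-1/N\mid 1<N\le416\},
\]
such that the coefficient of $q^{x-1}$ in $T_g|_0A$ is a unit at all primes above $193$ and $233$.
\end{lemma}

\noindent{\it Proof:} Suppose first that the symbol of $g$ is not in \eqref{5.4}. If it contains some $e_i$, take a matrix \eqref{5.3} with $e=e_i$ and lower left entry $n$. If it is in \eqref{5.5}, take one with $e=1$ and first column $(3,n)$, which exists because $3\nmid n/h$. In both cases $T_g$ has a pole at a cusp whose denominator is a proper divisor of $n$. Let $A$ send $\infty$ to this cusp, so that $g^\gamma\ne1$. By \eqref{2.6} and Lemma \ref{l54}, the leading term of $T_g|_0A$ is $q^{-1/N(g^\gamma)}$ times a root of unity.

Next let the symbol be $n|1$ with $n>1$ as in \eqref{5.4}. By \cite[Table 3]{CN}, $T_g$ is the sum of an eta quotient vanishing at the cusp $0$ and a constant. For $n=2,\dots,10,12,13,16,18$ the constants are
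\[
24,\ 12,\ 8,\ 6,\ 5,\ 4,\ 4,\ 3,\ 3,\ 3,\ 2,\ 2,\ 2.
\]
So we may take $A\infty=0$ and $x=1$.

It remains to treat $8D$. The function $\eta(\tau)^8/\eta(4\tau)^8$ takes the value $-16$ at the cusp $1/2$. By \eqref{5.6}, $T_{8D}$ takes the value $\pm4i$ at the cusp $1/4$. So we may take $A\infty=1/4$ and $x=1$.\qed

\medskip
\noindent{\it Proof of Theorem \ref{t3}:} (1) Take $A$ and $x$ from Lemma \ref{l55}. By Proposition \ref{p53} and Lemma \ref{l54}, it suffices to show that $P_\ell(x)$ is a unit for one of the two primes $\ell$. For $x=1$ we have
\[
P_{193}(1)=-\tfrac{33}{28}\cdot\tfrac87\cdot\tfrac{25}{28}\cdot\tfrac37\cdot\tfrac14,
\]
which is a unit. Otherwise $x=1-1/N$, where $N$ is the level of an element of $\M$ and so is prime to $\ell$. Then $P_\ell(x)\equiv0$ if and only if $N\equiv(1-y)^{-1}\pmod\ell$ for some $y\in X_\ell$. For the two primes this condition reads
\begin{align*}
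N&\equiv1,\ 188,\ 25,\ 32,\ 131,\ 189\pmod{193},\\
N&\equiv1,\ 27,\ 119,\ 231,\ 183,\ 113\pmod{233}.
\end{align*}
The solutions of the second condition with $1<N\le416$ are
\[
27,\ 113,\ 119,\ 183,\ 231,\ 234,\ 260,\ 346,\ 352,\ 416.
\]
Their residues modulo $193$ are $27$, $113$, $119$, $183$, $38$, $41$, $67$, $153$, $159$, $30$, and none satisfies the first condition. Hence $Z(v_{12},g)|_{12}A$ has a nonzero coefficient at $q^{x-1}$, where $x-1\le0$.

(2) We may assume that $g$ is in $4D$ or $8F$, so that $n=2h$ with $h=2$ or $4$. By \eqref{5.6} we have $T_g^h=\Delta(h\tau)/\Delta(2h\tau)$. This vanishes at every cusp whose denominator is not divisible by $n$. We examine $Z(v,g)|_kA$ by means of \eqref{2.6}, according to the order of $g^\gamma$.

If $g^\gamma=1$, then $Z(v,g)|_kA$ is proportional to $Z(v,g^\delta)$. Since $\Vn_0=\C\vac$ and $\Vn_1=0$, this series has the same polar and constant terms as $Z(v,1)$, and these vanish.

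If $g^\gamma$ has order $4$ or $8$, then it lies in $4D$ or $8F$, so $T_{g^\gamma}$ vanishes at $0$. All weights of $\Vn(g^\gamma)$ then exceed $1$, and $Z(v,g)|_kA$ has no polar or constant term.

If $z=g^\gamma$ has order $2$, then it lies in $2B$. The lowest weight space $Y$ of $\Vn(z)$ has weight $1$. It is the complexified Leech lattice, on which the centralizer $2^{1+24}.Co_1$ acts projectively through the irreducible $24$-dimensional representation of $Co_0$ \cite{FLM}. Since $v$ is $\M$-invariant, $o(v)$ is a scalar on $Y$. The constant term of $T_g|_0A$ vanishes, so $\tr_Y\phi(g^\delta)=0$. Therefore
\begin{equation}\label{5.7}
\tr_Yo(v)\phi(g^\delta)=0\qquad\text{for every $\M$-invariant }v.
\end{equation}
Thus $Z(v,g)$ vanishes at all cusps.

(3) Take $A$ with lower row $(n/2,1)$, and keep the notation $z$ and $Y$. The space $Y$ is a simple module over the $z$-twisted Zhu algebra \cite{DLM}. So there is a $z$-invariant $u\in\Vn$ with $o(u)=\phi(g)^{-1}$ on $Y$. Averaging $u$ over $\langle g\rangle$ does not change this operator. After passing to a homogeneous component, we obtain a $g$-invariant $u\in\Vn_{[k]}$ with $\tr_Yo(u)\phi(g)\neq0$.

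Let $\bar u$ be the average of $u$ over $\M$, and put $v=u-\bar u$. Then $Z(v,1)=0$. By \eqref{2.6} and \eqref{5.7}, the constant term of $Z(v,g)|_kA$ is nonzero.\qed

\end{document}
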